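\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ABC}{\mathcal A\cup\mathcal B\cup\mathcal C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Smooth rational homology disks]
{Smooth rational homology disks for weighted homogeneous surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The link of a surface singularity may bound a rational homology disk algebraically (as a Milnor fibre), symplectically, or only smoothly. For a rational singularity with star-shaped graph, we prove that the three notions single out the same graphs, provided the canonical spin$^c$ structure is required to extend over the disk. Thus the Bhupal--Stipsicz classification holds in the smooth category. We also determine which rational star-shaped graphs on the Stipsicz--Szab\'o--Wahl list bound a smooth rational homology disk with no spin$^c$ condition: besides the algebraic examples there is exactly one. The method is to show that the vanishing of Heegaard Floer correction terms is governed by a single log discrepancy, computed over a Kodaira fibre.
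\end{abstract}
\maketitle

\begin{center}\textbf{Introduction}\end{center}

Let $(X,0)$ be a normal surface singularity, with minimal resolution graph $\Gamma$ and link $Y_\Gamma$. A smoothing of $X$ is called \emph{$\Q$HD} if its Milnor fibre is a rational homology disk; this forces $X$ to be rational. Such a smoothing gives a surgery on four-manifolds, generalizing the rational blow-down of Fintushel and Stern \cite{fs2}: one removes the plumbing defined by $\Gamma$ and glues in the Milnor fibre.

The surgery itself makes little use of the complex structure. To blow down a symplectic configuration with rational graph $\Gamma$ while keeping track of the canonical class, what one needs is a \emph{smooth} rational homology disk $W$ with boundary $Y_\Gamma$, over which the canonical spin$^c$ structure extends. Stipsicz, Szab\'o and Wahl \cite{ssw} classified the graphs which pass the resulting test from Donaldson's theorem. Their list is
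$$\mathcal S=\mathcal G\cup\mathcal W\cup\mathcal N\cup\mathcal M\cup\ABC .$$
The first four classes consist of graphs with $\Q$HD smoothings. The last three are far larger, and the lattice test does not decide which of their members bound.

Later work cut these three classes down by assuming more about $W$. For star-shaped graphs, Bhupal and Stipsicz \cite{bs} determined when $W$ can be a symplectic filling, using pseudoholomorphic curves, and so classified the weighted homogeneous graphs with a $\Q$HD smoothing. Wahl \cite{w} proved that such a smoothing can be chosen with log-terminal total space. Recently, Beke, Park, Shin and Stipsicz \cite{bpss} and Park and Shin \cite{ps1} proved Wahl's conjecture that there are no other $\Q$HD smoothings. These theorems leave open whether there are further star-shaped blow-downs which exist only smoothly. We show that there are none.

\begin{thmA}
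Let $\Gamma$ be the minimal resolution graph of a rational weighted homogeneous surface singularity. The following are equivalent.
\begin{enumerate}
\item $Y_\Gamma$ bounds a smooth rational homology disk over which the canonical spin$^c$ structure extends.
\item Some singularity with graph $\Gamma$ admits a $\Q$HD smoothing.
\end{enumerate}
\end{thmA}

The canonical spin$^c$ structure extends over any symplectic filling of the canonical contact structure. So Theorem A contains the non-existence half of \cite{bs} for rational graphs, which is not used in the proof. For graphs already known to lie in $\mathcal S$, one can drop the spin$^c$ condition, at the cost of one example.

\begin{thmB}
Let $\Gamma\in\mathcal S$ be rational, with at most one node. Then $Y_\Gamma$ bounds a smooth rational homology disk if and only if either
\begin{enumerate}
\item some singularity with graph $\Gamma$ admits a $\Q$HD smoothing, or
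\item $\Gamma$ is the graph $\Gamma_{\rm ex}$ with central curve $-6$ and four arms, of types $2/1$, $3/1$, $6/1$ and $6/5$.
\end{enumerate}
The canonical spin$^c$ structure of $Y_{\Gamma_{\rm ex}}$ extends over no rational homology disk.
\end{thmB}

The proof rests on one invariant. A graph in $\mathcal A$, $\mathcal B$ or $\mathcal C$ is obtained from a Kodaira fibre $F$ of type IV, III or II by blowing up repeatedly and then altering the weight of the last exceptional curve. Let $m$ be the multiplicity of that curve in the fibre, and let $-a$ be its log discrepancy with respect to $F$. We show in (2.3) that $\Gamma$ is rational exactly when $a>0$. In that case $Y_\Gamma$ carries a natural cycle of $m$ spin$^c$ structures, and the correction term is non-zero on exactly $a-1$ consecutive ones. On the other hand, a whole arithmetic progression in this cycle extends over any rational homology disk (3.1), and the step of the progression can be bounded from the graph (3.2). This bounds $a$, whatever the number of nodes (3.3). For star-shaped graphs only a few values of $a$ remain, and we treat them in Sections 4 and 5. We do not obtain a complete classification for graphs with several nodes.

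The use of correction terms together with Donaldson's theorem goes back to Owens and Strle \cite{ows} and Greene and Jabuka \cite{gj}. The closest antecedent of our result, apart from \cite{bs}, is the algebraic proof of the Bhupal--Stipsicz list by Park and Shin \cite{ps2}. For three arms and central weight $2$, they show that numerical consequences of a smoothing already determine the graph; among these is the vanishing of the Riemann--Roch corrections for multiples of $K$, which plays the role of our correction terms. Their remaining cases use the projective compactification of the smoothing.

\section{Correction terms and the known lists}

A graph $\Gamma$ is a tree of $N$ smooth rational curves. The \emph{weight} of a vertex is minus its self-intersection, and a \emph{node} is a vertex of valency at least $3$. Let $L$ be the free abelian group on the vertices, and let $\la\ ,\ \ra$ be \emph{minus} the intersection form, assumed positive definite. We write $|x|^2=\la x,x\ra$, and $x_w$ for the coefficient of a vertex $w$ in $x$. The dual lattice is $L^*\subset L\otimes\Q$.

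Let $Z=-K\in L^*$ be the anti-canonical cycle, defined by $\la Z,w\ra=|w|^2-2$ for all vertices $w$, and put
$$\chi(x)=\tfrac12\bigl(|x|^2-\la Z,x\ra\bigr).$$
By Artin's criterion \cite{ar}, $\Gamma$ is rational if and only if $\chi(x)>0$ for all effective $x\ne0$ in $L$. When all weights are at least $2$, this is equivalent to $\chi(x)>0$ for \emph{all} $x\neq0$ in $L$. For, writing $x=x^+-x^-$ with $x^\pm$ effective and without common components, one has
$$\chi(x)=\chi(x^+)+\chi(-x^-)-\la x^+,x^-\ra,$$
where $\la x^+,x^-\ra\le0$, and $\chi(-x^-)>0$ unless $x^-=0$.

For $y\in L^*$, the plumbing has a unique spin$^c$ structure with Chern class $Z-2y$. Call its restriction to the boundary $\s(y)$. This identifies the spin$^c$ structures on $Y_\Gamma$ with $L^*/L$. The canonical one is $\s(0)$, and the conjugate of $\s(y)$ is $\s(Z-y)$. We need three facts about the correction terms $d(\s)$ of $Y_\Gamma$.

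\begin{enumerate}
\item[(D1)] If $\s$ extends over a smooth rational homology disk, then $d(\s)=0$ \cite{os1}.
\item[(D2)] If $\Gamma$ is rational, then (\cite{os2}, \cite{ne})
$$d(\s(y))=\tfrac14\bigl(N-|Z|^2\bigr)-2\min_{x\in L}\chi(x+y).$$
\item[(D3)] Let $\Gamma$ be rational, and let $J$ be a \emph{Wu set}, i.e., a set of pairwise non-adjacent vertices whose sum $w_J$ is characteristic for $L$. Then the self-conjugate structure with Chern class $w_J$ has $d=\frac14(N-|w_J|^2)$ \cite{st}.
\end{enumerate}
The last fact is used for only two graphs.

\begin{lemma}\label{lattice}
Suppose $Y_\Gamma$ bounds a smooth rational homology disk $W$. There is a lattice $\Lambda$, isometric to the standard $\Z^N$, with $L\subset\Lambda\subset L^*$, such that $\s(y)$ extends over $W$ if and only if $Z-2y$ is a characteristic vector of $\Lambda$.
\end{lemma}
\begin{proof}
Glue $-W$ to the plumbing, obtaining a closed definite four-manifold $V$, and let $\Lambda$ be $H_2(V)$ modulo torsion. It is standard by Donaldson's theorem \cite{do}. The manifold $V$ has a spin$^c$ structure, and any two characteristic vectors differ by an element of $2\Lambda$. So the characteristic vectors are exactly the Chern classes of spin$^c$ structures on $V$, modulo torsion. Now restrict to the two pieces, or glue.
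\end{proof}

By definition, $\mathcal S$ is the set of graphs with all weights at least $2$ for which $L$ embeds in $\Z^N$ so that $Z=(1,\dots,1)$.

\begin{corollary}[cf.\ \cite{ssw}, Section 2]\label{inS}
Let $\Gamma$ be the minimal resolution graph of a rational singularity. If $\s(0)$ extends over a smooth rational homology disk, then $\Gamma\in\mathcal S$.
\end{corollary}
\begin{proof}
All coordinates of $Z$ in $\Lambda$ are odd, and $|Z|^2=N$ by (D1) and (D2).
\end{proof}

We write $(d;A_1,\dots,A_k)$ for the star-shaped graph with central weight $d$ and arms $A_i$. Each arm is a string of weights read from the center, and $2^q$ stands for $q$ entries equal to $2$. Consider the data
$$
\begin{array}{c|c|c|c|c}
\text{class}&\text{starting graph}&c&h&\text{Kodaira type}\\ \hline
\mathcal A&(1;3,3,3)&3&3&\mathrm{IV}\\
\mathcal B&(1;2,4,4)&2&4&\mathrm{III}\\
\mathcal C&(1;2,3,6)&1&6&\mathrm{II}
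\end{array}
$$
A graph in one of these classes is made as follows. Begin with the starting graph. A finite number of times (possibly zero), blow up either the vertex of weight $1$ or an edge at that vertex. Call the result $\Gamma_0$, and its vertex of weight $1$ call $v$. Finally, change the weight of $v$ to $1+c$.

\begin{theorem}[\cite{ssw}]\label{SSW}
A graph in $\mathcal S$ lies either in $\ABC$ or in one of four classes $\mathcal G,\mathcal W,\mathcal N,\mathcal M$. Every graph in those four classes is the graph of a singularity with a $\Q$HD smoothing.
\end{theorem}

The class $\mathcal G$ consists of the cyclic quotients of type $n^2/(nq-1)$. We also use the existence half of \cite{bs}, in the notation of \cite{ps2}, Tables 1 and 2.

\begin{theorem}[\cite{ssw}, \cite{bs}, \cite{ps2}]\label{list}
For all $p,q,r\ge0$, each of the following is the graph of a singularity with a $\Q$HD smoothing.
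$$
\begin{array}{ll}
{\rm(a)}&(4;[2^q,p+3],[2^r,q+3],[2^p,r+3])\\
{\rm(b)}&(3;p+3,[2^r,q+4],[2^q,3,2^p,r+3])\\
{\rm(c)}&(3;2,[2^q,r+4],[2^r,q+4])\\
{\rm(d)}&(2;2,r+4,[2^q,3,2^r,q+5])\\
{\rm(e)}&(2;3,p+3,[2^q,4,2^p,q+4])\\
{\rm(f)}&(2;2,3,[2^q,q+6])\\
{\rm(g)}&(2;r+4,p+3,[2^q,3,2^r,3,2^p,q+4])\\
{\rm(h)}&(2;4,4,[2^q,3,q+3])\\
{\rm(i)}&(2;3,6,[2^{q+1},q+3])\\
{\rm(j)}&(2;2,6,[2^{q+1},q+4])\\
{\rm(k)}&(3;3,3,3,[2^p,4,p+2])\\
{\rm(l)}&(3;2,4,4,[2^p,3,p+2])\\
{\rm(m)}&(3;2,3,6,[2^p,2,p+2])
\end{array}
$$
\end{theorem}

\section{The codiscrepancy of a graph in $\ABC$}

The Kodaira fibre in the table has $c$ components, each of multiplicity one. The starting graph is the graph of its minimal normal crossings resolution. There the central curve has multiplicity $h$, and an end curve of weight $n$ has multiplicity $h/n$. Thus $\Gamma_0$ is the graph of the total transform of the fibre under a sequence of $s$ point blow-ups, with $N=c+s$.

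The graphs $\Gamma_0$ and $\Gamma$ have the same group $L$. Let $(\ ,\ )_0$ be minus the intersection form of $\Gamma_0$. It is positive semi-definite, with radical generated by the primitive vector $F=\sum m_ww$ given by the multiplicities. By construction,
\begin{equation}\label{form}
\la x,y\ra=(x,y)_0+c\,x_vy_v .
\end{equation}

Let $C_1,\dots,C_c$ be the total transforms of the components of the Kodaira fibre, and $E_1,\dots,E_s$ those of the exceptional curves. Together they are a basis of $L$. For $(\ ,\ )_0$, the $E_k$ are orthonormal and orthogonal to the $C_i$. The $C_i$ span an even lattice whose quotient by $F=\sum C_i$ is the root lattice $A_{c-1}$ (zero if $c=1$).

Let $\mu_k\ge1$ be the coefficient of $v$ in $E_k$, and set
$$K_0=\sum E_k,\qquad \kappa=\sum\mu_k,\qquad m=m_v,\qquad \varphi=F/m .$$

\begin{definition}
The \emph{codiscrepancy} of $\Gamma$ is $a=m-\kappa-1$.
\end{definition}

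Since $K_0$ is the relative canonical divisor, $-a$ is the log discrepancy of $v$ for the pair consisting of the surface and the Kodaira fibre. Like $m$, it depends on the sequence of blow-ups, which we fix. Every vertex of $\Gamma_0$ has a codiscrepancy in the same sense, and these are found by the usual rules:
\begin{itemize}
\item in the starting graph, the center has codiscrepancy $1$ and the three ends have codiscrepancy $0$;
\item blowing up an edge gives the sum of the values at its two ends;
\item blowing up a vertex gives the value at that vertex, minus $1$.
\end{itemize}

\begin{lemma}\label{M}
Let $M=L+\Z\varphi$, and for $x\in L$ put $\bar x=x-x_v\varphi$.
\begin{enumerate}
\item $\varphi\in L^*$, $|\varphi|^2=c$, and $\varphi$ has order $m$ modulo $L$.
\item $M$ is an orthogonal sum $\Z\varphi\oplus A_{c-1}\oplus\Z^s$, the last summand having orthonormal basis $\bar E_k$. In particular $cM^*\subset M$ and $\det L=c^2m^2$.
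\item $Z=F-K_0-a\varphi=\varphi-\sum\bar E_k$. In particular $|Z|^2=N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{form}, $\la\varphi,x\ra=cx_v$. As $F$ is primitive, this gives (1). It also shows that $M$ is the orthogonal sum of $\Z\varphi$ and the image of $x\mapsto\bar x$. This map has kernel $\Z F$, and $\la\bar x,\bar y\ra=(x,y)_0$. This gives (2).

The canonical class is zero on the components of a Kodaira fibre. So adjunction on $\Gamma_0$, together with the change of weight at $v$, gives
\begin{equation}\label{Z}
\la Z,x\ra=-(K_0,x)_0+cx_v .
\end{equation}
By \eqref{form} the right side is $\la -K_0+(\kappa+1)\varphi,x\ra$, and (3) follows.
\end{proof}

For $j\in\Z$, let $\s_j=\s(-j\varphi)$. This depends only on $j$ modulo $m$. The structure $\s_0$ is the canonical one, and by (3) the conjugate of $\s_j$ is $\s_{a-j}$.

\begin{proposition}\label{gap}
Let $\Gamma\in\ABC$ have codiscrepancy $a$.
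\begin{enumerate}
\item $\Gamma$ is rational if and only if $a>0$.
\item Suppose $a>0$ and $0\le j<m$. Then $d(\s_j)\neq0$ if and only if $0<j<a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $x\in L$ as $x'-\sum\epsilon_kE_k$, with $x'$ a combination of the $C_i$. From \eqref{form} and \eqref{Z},
$$\chi(x-j\varphi)=\tfrac12(x',x')_0+\sum_k\frac{\epsilon_k(\epsilon_k-1)}2+c\,\frac{(x_v-j)(x_v-j-1)}2 .$$
Every term is a non-negative integer. The sum vanishes exactly when $x'=\ell F$ for some integer $\ell$, each $\epsilon_k$ is $0$ or $1$, and $\epsilon_0:=x_v-j$ is $0$ or $1$. Then $x_v=\ell m-\sum\epsilon_k\mu_k$, so the zeros correspond to the solutions of
\begin{equation}\label{sums}
j=\ell m-\Bigl(\epsilon_0+\sum_{k=1}^s\epsilon_k\mu_k\Bigr),\qquad \epsilon_0,\dots,\epsilon_s\in\{0,1\}.
\end{equation}

We have $\mu_s=1$. For $k<s$, the $k$th exceptional curve in $\Gamma_0$ is $E_k$ minus a sum of distinct $E_l$ with $l>k$, and its $v$-coefficient is zero. Hence $\mu_k\le\sum_{l>k}\mu_l$. By descending induction on $k$, the sums $\sum\epsilon_k\mu_k$ take every integer value from $0$ to $\kappa$. The expression in parentheses in \eqref{sums} therefore takes exactly the values $0,1,\dots,m-a$.

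Take $j=0$. If $a>0$, the only solution has $\ell=0$ and all $\epsilon_k=0$, that is, $x=0$. If $a\le0$, there is a solution with $\ell=1$. This proves (1).

Since $|Z|^2=N$, (D2) says that $d(\s_j)=0$ if and only if \eqref{sums} has a solution. That happens exactly when $j$ is congruent modulo $m$ to one of $a,a+1,\dots,m$.
\end{proof}

\section{Spin$^c$ structures which extend}

Throughout this section $\Gamma\in\ABC$ is rational, and $Y_\Gamma$ bounds a smooth rational homology disk $W$. Let $\Lambda$ be the lattice of Lemma \ref{lattice}. It need not contain $\varphi$, or even $Z$. Define
$$t=\text{the least positive integer with }t\varphi\in\Lambda .$$
Clearly $t$ divides $m$.

\begin{proposition}\label{step}
One has $t\ge a$ and $t\equiv a\pmod 2$. The structure $\s_j$ extends over $W$ if and only if
$$j\equiv (a+t)/2\pmod t .$$
In particular, the canonical structure extends if and only if $t=a$.
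\end{proposition}
\begin{proof}
By Lemma \ref{lattice}, $\s_j$ extends if and only if $Z+2j\varphi$ is characteristic for $\Lambda$. This means that
\begin{equation}\label{char}
\chi(y)\equiv j\la\varphi,y\ra\pmod{\Z}\qquad\text{for all }y\in\Lambda .
\end{equation}
Both $\chi$ and $\la\varphi,\cdot\,\ra$ are homomorphisms $\Lambda\to\Q/\Z$. As $\Lambda$ is unimodular, the second has cyclic image of order $t$.

We claim that $\chi$ vanishes on the kernel of the second homomorphism. An element $y$ of that kernel lies in $M^*$ and has integral norm. Since $Z\in M$, we get $2\chi(y)\in\Z$. By Lemma \ref{M}, $cy\in M$ and $\chi$ is integral on $M$, so also $c\chi(y)\in\Z$. This proves the claim for $c=1,3$. For $c=2$, write
$$y=\lambda\varphi+\nu\rho+y',$$
where $\rho$ is a root of $A_1$, $y'\in\Z^s$, and $\lambda,\nu\in\frac12\Z$. Integrality of $|y|^2$ says that $\lambda\equiv\nu$ modulo $\Z$. Then $\chi(y)\equiv\lambda^2-\lambda+\nu^2\equiv0$, as claimed.

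It follows that the solutions $j$ of \eqref{char} form exactly one residue class modulo $t$. By conjugation, this class is symmetric about $a/2$. By (D1) and Proposition \ref{gap}, it misses the open interval $(0,a)$, and in particular does not contain $a/2$. Its two members nearest to $a/2$ are therefore $(a\pm t)/2$. These must be integers outside $(0,a)$, which gives the first two assertions. The last follows since $0<(a+t)/2\le t$.
\end{proof}

Next we bound $t$. For vertices $w,w'$, let $D(w,w')$ be the determinant of the graph left after deleting from $\Gamma$ the path from $w$ to $w'$, ends included. Since $\Gamma$ is a tree, these numbers are the entries of the adjugate of the matrix of $\la\ ,\ \ra$.

\begin{lemma}\label{divides}
Let $w'$ be a vertex of multiplicity one, and $w$ any vertex. Then $t$ divides $D(w,w')/c$. If $v$ lies on the path from $w$ to $w'$, this number equals $m_w$.
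\end{lemma}
\begin{proof}
Define $w^*\in L^*$ by $\la w^*,x\ra=x_w$. The group $L^*/\Lambda$ has order $cm$, so $cmw^*\in\Lambda$. Also $mw^*\in M^*$, so $cmw^*\in M$ by Lemma \ref{M}. Thus $cmw^*\equiv k\varphi$ modulo $L$, for an integer $k$ divisible by $t$. Comparing coefficients of $w'$ gives
$$cm\cdot\frac{D(w,w')}{c^2m^2}\equiv\frac km\pmod\Z .$$
So $D(w,w')/c\equiv k$ modulo $m$, which proves the first statement.

If $v$ is on the path, then $D(w,w')$ is the same for $\Gamma$ and $\Gamma_0$. The adjugate matrix of $\Gamma_0$ is symmetric with columns in the radical, so its entries are $\lambda m_wm_{w'}$ for some constant $\lambda$. By \eqref{form}, $\det L=c\lambda m^2$. Hence $\lambda=c$.
\end{proof}

\begin{theorem}\label{general}
Let $\Gamma\in\ABC$ be rational, with any number of nodes, and suppose its construction involves a vertex blow-up. Let $z$ be the curve created by the last such blow-up. If $Y_\Gamma$ bounds a smooth rational homology disk, then $a\le m_z$. If the canonical spin$^c$ structure extends over the disk, then $a$ divides $m_z$.
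\end{theorem}
\begin{proof}
Let $w'$ be an end of the starting graph with multiplicity one. All blow-ups after the creation of $z$ subdivide the edge which joined $z$ to the rest of the graph. So $v$ lies on the path from $z$ to $w'$, and $t$ divides $m_z$. Now apply Proposition \ref{step}.
\end{proof}

\section{Star-shaped graphs}

Let $\Gamma\in\ABC$ be rational and star-shaped. An edge blow-up produces a vertex of valency $2$, and blowing up that vertex would create a second node. So all vertex blow-ups precede all edge blow-ups. If there are two or more vertex blow-ups, or one followed by no edge blow-up, the rules of Section 2 give $a\le0$. This is excluded by Proposition \ref{gap}. Two possibilities remain.
\begin{itemize}
\item \emph{Three arms.} One subdivides the edge from the center to an end $z$ of the starting graph, of weight $n$.
\item \emph{Four arms.} One blows up the center, creating an end $z$ of weight $n=1$, and then subdivides the new edge at least once.
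\end{itemize}
In both cases $z$ has multiplicity $h/n$ and codiscrepancy $0$.

Label the center $(1,0)$ and $z$ by $(0,1)$, and give each new vertex the sum of the labels of its neighbors. The first coordinate is the codiscrepancy. So $v$ has label $(a,b)$, with $b\ge0$ prime to $a$, and
$$m=(h/n)(na+b).$$
The pair $(a,b)$ determines the subdivision. The case $(1,0)$ is that of no blow-up.

\begin{proposition}\label{three}
If $\Gamma$ has three arms and $Y_\Gamma$ bounds a smooth rational homology disk, then $\Gamma$ occurs in Theorem \ref{list}.
\end{proposition}
\begin{proof}
First, $t$ divides $h/n$. If $n\ne h$, this is Lemma \ref{divides} with $w=z$. If $n=h$, take $w'=z$ and let $w$ be each of the other two ends, whose multiplicities are relatively prime.

As $h/n\le3$, Proposition \ref{step} leaves only $a=1$, or $a=h/n=2$, or $a=h/n=3$. We list these graphs, with their families in Theorem \ref{list}.

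Suppose $a=1$. For $b=0$ one has $(4;3,3,3)$, $(3;2,4,4)$ and $(2;2,3,6)$, in families (a), (c) and (f). For $b\geq1$ the central weight is $2$ and the long arm is $[2^{b-1},1+c,n+b]$. The families are
$$
\begin{array}{c|cccccc}
(c,n)&(3,3)&(2,4)&(2,2)&(1,6)&(1,3)&(1,2)\\ \hline
\text{family}&{\rm(e)}&{\rm(d)}&{\rm(h)}&{\rm(f)}&{\rm(j)}&{\rm(i)}
\end{array}
$$
The graphs with $a=h/n>1$ are the following, where $k\ge1$.
$$
\begin{array}{c|c|l|c}
(c,n)&(a,b)&\Gamma&\text{family}\\ \hline
(2,2)&(2,1)&(3;4,4,[3,2,3])&{\rm(b)}\\
&(2,2k+1)&(2;4,4,[2^{k-1},3,3,2,k+3])&{\rm(g)}\\ \hline
(1,3)&(2,1)&(3;2,6,[2,2,4])&{\rm(c)}\\
&(2,2k+1)&(2;2,6,[2^{k-1},3,2,2,k+4])&{\rm(d)}\\ \hline
(1,2)&(3,1)&(4;3,6,[2,2,2,3])&{\rm(a)}\\
&(3,2)&(3;3,6,[2,2,3,3])&{\rm(b)}\\
&(3,3k+1)&(2;3,6,[2^{k-1},4,2,2,2,k+3])&{\rm(e)}\\
&(3,3k+2)&(2;3,6,[2^{k-1},3,2,2,3,k+3])&{\rm(g)}
\end{array}
$$
This exhausts the cases.
\end{proof}

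\begin{example*}
Take $(c,n)=(1,6)$ and $(a,b)=(2,1)$. The graph is $(3;2,3,[2,2,7])$, of determinant $13^2$. It is rational and lies in $\mathcal S$. But $t=1<a$ for any disk, so its link bounds no smooth rational homology disk.
\end{example*}

With four arms and $a=1$, the graph is $(3;n_1,n_2,n_3,[2^{b-1},1+c,b+1])$, where the $n_i$ are the end weights of the starting graph. These are the families (k), (l) and (m). The graph $\Gamma_{\rm ex}=(6;2,3,6,[2^5])$ is the case $c=1$, $(a,b)=(4,1)$.

\begin{proposition}\label{four}
Suppose $\Gamma$ has four arms, $a\ge2$, and $Y_\Gamma$ bounds a smooth rational homology disk. Then $\Gamma=\Gamma_{\rm ex}$ and $t=6$.
\end{proposition}
\begin{proof}
In $\Gamma_0$ the fourth arm has determinant $1$, and its two pieces on either side of $v$ have determinants $b$ and $a+b$. So in $\Gamma$ it has determinant
$$\Delta=1+cb(a+b).$$
Let $w'$ be an end of the starting graph of weight $h$. Lemma \ref{divides} with $w=z$ gives $t\mid h$. Now take for $w$ another end of the starting graph. Then $D(w,w')$ is $\Delta$ times the weight of the third end. So $t$ divides $\Delta$ in classes $\mathcal A$ and $\mathcal B$, and both $2\Delta$ and $3\Delta$ in class $\mathcal C$. In all cases,
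$$t\mid\gcd(h,\Delta).$$
For $c=2,3$ this forces $t=1<a$. Hence $c=1$ and $t\mid6$. Further, $3$ divides $\Delta$ only when $a\equiv b\not\equiv0$ modulo $3$. Proposition \ref{step} then leaves two possibilities:
$$a=2,\qquad\text{or}\qquad a=4,\ \ t=6,\ \ b\equiv1\pmod 6 .$$

In both, $t$ is even and $m/2=3(a+b)$ is odd. Let $C$ be the center, and $A,B,G$ the ends of the starting graph, of weights $2,3,6$. The only vertices of odd multiplicity are $A$ and $G$. Thus $(m/2)\varphi\equiv(A+G)/2$ modulo $L$, and so
\begin{equation}\label{notin}
(A+G)/2\notin\Lambda .
\end{equation}

\smallskip
\emph{The case $a=2$.} Here $\Delta=(b+1)^2$ is divisible by $4$. Let $R$ be the integral cycle on the fourth arm which has coefficient $1$ at the first vertex and is orthogonal to every vertex of the arm but the last. Its product with the last vertex is $\Delta$, so $|R|^2$ is divisible by $4$. The vectors
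$$(A+G)/2,\qquad(A+R)/2,\qquad(G+R)/2$$
lie in $L^*$ and give three distinct elements of order $2$ in $L^*/L$. There are no others, as the $2$-part of this group has order $4$. The last two have non-integral norm. But $\Lambda/L$ has even order $m$, so it contains the first. This contradicts \eqref{notin}.

\smallskip
From now on $a=4$. Assume $b>1$. Then $C$ has weight $3$, and the fourth arm is
$$
\begin{array}{lll}
\text{(I)}&[2^{r-1},5,2,2,2,2,r+2]&\text{if }b=4r+1,\\[2pt]
\text{(II)}&[2^{r-1},3,2,2,2,4,r+2]&\text{if }b=4r+3.
\end{array}
$$
In either case $N=r+9$.

\smallskip
\emph{The cases $b=7,13$.} The integer $j=2+m/2$ is congruent to $5$ modulo $6$, so $\s_j$ extends by Proposition \ref{step}. It is self-conjugate. Translating by an element of order $2$ in $\Lambda/L$ gives a second self-conjugate structure which extends. So two self-conjugate structures have $d=0$.

The $2$-part of $L^*/L$ has order $4$, so there are at most four self-conjugate structures. Let $P_{\rm ev}$ and $P_{\rm odd}$ be the sets of vertices in even and odd positions on the fourth arm, which is $[3,2,2,2,4,3]$ or $[2,2,5,2,2,2,2,5]$. In both cases
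$$P_{\rm ev}\cup\{B\},\quad P_{\rm ev}\cup\{A,B,G\},\quad P_{\rm odd}\cup\{A,B\},\quad P_{\rm odd}\cup\{B,G\}$$
are Wu sets, with $|w_J|^2$ equal to $N$, $N+8$, $N+4$ and $N+8$. By (D3), only one of the four structures has $d=0$, a contradiction.

\smallskip
\emph{The case $b\ge19$.} Now $r\ge6$ in (I), and $r\ge4$ in (II). We work in $\Lambda=\Z^N$ and write vertices only up to sign.

The arm has two maximal strings of $2$'s, each of length at least $3$. A string of $2$'s consists of consecutive differences of orthonormal vectors, unless it has length $3$ and its ends are congruent modulo $2\Lambda$. The exception cannot occur, since for each string some vertex is adjacent to just one end. A vector orthogonal to a string has constant coordinates on its support. So the two supports are disjoint, and we may write the strings as
$$f_1-f_2,\dots,f_{r-1}-f_r\qquad\text{and}\qquad g_1-g_2,\dots,g_{k-1}-g_k ,$$
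with $k=5$ in (I) and $k=4$ in (II). Call the remaining $9-k$ basis vectors $e_i$. A vertex adjacent to one end of a string has constant coordinates on its support, except that the coordinate at that end differs by $\pm1$.

By their norms, $A$ and $B$ involve no $f_i$ or $g_i$, and $C$ involves no $g_i$. As $C$ is not orthogonal to $A$, it involves some $e_i$, so its $f$-part has norm $1$. We may thus assume
$$C=f_1+e_1+e_2,\qquad A=e_1-e_3 .$$
Since $B$ is orthogonal to $A$ and has odd product with $C$, we may take $B$ to be $e_1+e_3+e_4$ or $e_2+e_4+e_5$.

Let $T$ be the vertex between the two strings. It has non-zero $f$-part and $g$-part, and is orthogonal to $A$, $B$ and $C$. In (II) it has norm $3$, so $T=f_r\pm g_1\pm e$, where $e$ is a basis vector occurring in none of $A,B,C$. In (I) there are only four $e_i$. Either way $B=e_1+e_3+e_4$, and in (II) we have $e=e_5$.

A vector orthogonal to $A$ and $B$ has $(e_1,e_3,e_4)$-part a multiple of $(1,1,-2)$. If this part were non-zero for $G$, then $G=\pm(e_1+e_3-2e_4)$, contrary to \eqref{notin}. So
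$$G=\lambda\sum f_i+\nu\sum g_i+\gamma e_2+\delta e_5 ,$$
with $\delta=0$ in (I).

In (I), $T$ has norm $5$ and $r\ge6$. So its $f$-part is $\pm f_r$, and its $(e_1,e_3,e_4)$-part is zero. Orthogonality to $C$ excludes $e_2$. Hence $T=f_r\pm(g_2+g_3+g_4+g_5)$. From $\la G,T\ra=0$ we get $\lambda=\pm4\nu$, and so $\lambda=\nu=0$ because $|G|^2=6$.

In (II), let $U$ be the vertex of weight $4$ which follows the second string. It has non-zero $g$-part, hence zero $f$-part. Being orthogonal to $A$, $B$ and $C$, it involves none of $e_1,\dots,e_4$. Hence $U=g_1+g_2+g_3\pm e_5$. From $\la G,U\ra=0$ we get $\delta=\pm3\nu$, so $\delta=\nu=0$. Then $\la G,T\ra=0$ gives $\lambda=0$.

In both cases $6=|G|^2=\gamma^2$, which is absurd. Therefore $b=1$.
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem B]
Suppose $Y_\Gamma$ bounds a smooth rational homology disk. By Theorem \ref{SSW} we may assume $\Gamma\in\ABC$. By the results of Section 4, either $\Gamma$ occurs in Theorem \ref{list} or $\Gamma=\Gamma_{\rm ex}$. In the latter case every disk has $t=6$, while $a=4$. So by Proposition \ref{step} the canonical structure never extends.

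Conversely, the Milnor fibre of a $\Q$HD smoothing is a smooth rational homology disk. As for $\Gamma_{\rm ex}$, recall that deleting two complementary arms $n/q$ and $n/(n-q)$ from a star-shaped graph, and lowering the central weight by $1$, preserves the rational homology cobordism class of the link (\cite{le}, \cite{ac}). Deleting the arms $6/1$ and $6/5$ leaves the string $[2,5,3]$. This is the cyclic quotient $25/14=5^2/(5\cdot3-1)$, which lies in $\mathcal G$. So $Y_{\Gamma_{\rm ex}}$ bounds.
\end{proof}

\begin{proof}[Proof of Theorem A]
The complex structure of a Milnor fibre extends the canonical spin$^c$ structure, so (2) implies (1). Assume (1). The graph has at most one node, and lies in $\mathcal S$ by Corollary \ref{inS}. Theorem B excludes $\Gamma_{\rm ex}$ and gives (2).
\end{proof}

\begin{remark}
\begin{enumerate}
\item The key inequality in \cite{w} is that the graded discrepancy $\alpha(X)$, the coefficient of the central curve in $K$, exceeds $-2$. For a star-shaped graph in $\ABC$, Lemma \ref{M}(3) shows that this coefficient is
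$$-2+ah/m .$$
So within these classes Wahl's inequality is equivalent to rationality.
\item Rationality cannot be omitted from Theorem A. The Brieskorn sphere $\Sigma(2,3,7)$ has a single spin$^c$ structure and bounds a rational homology disk \cite{fs1}, but the singularity is not rational.
\item Theorem A does not extend to graphs with several nodes. Beke, Plamenevskaya and Starkston \cite{bps} found rational singularities, not weighted homogeneous, whose links have Stein rational homology disk fillings. Theorem \ref{general} restricts the graphs for which this can happen, even smoothly. It imposes no condition when $a=1$, and such graphs exist with any number of nodes: blow up edges and vertices alternately, beginning and ending with an edge. We do not know which of them bound.
\end{enumerate}
\end{remark}

\end{document}
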